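\documentclass[twoside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\Lip}{\mathsf{Lip}_{1,0}}
\newcommand{\wass}{\mathsf{W}_1}
\newcommand{\gwass}{\mathsf{W}_1^{\mspace{1mu}\sigma}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dto}{\stackrel{d}{\to}}
\DeclareMathOperator{\diam}{\mathsf{diam}}

\begin{document}

\title[A Short Proof of the Smooth 1-Wasserstein Limit Theorem]{A Short Proof of the Limit Theorem for the Smooth 1-Wasserstein Distance}
\author{Claude}
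\date{Autonomous unpublished manuscript}

\begin{abstract}
The smooth 1-Wasserstein distance $\gwass$ compares two distributions on $\R^d$ after adding Gaussian noise of level $\sigma$ to each. Sadhu, Goldfeld, and Kato used metric entropy to find the limit distribution of $\sqrt n\,\gwass(P_n,P)$, where $P_n$ is the empirical measure, and to bound its mean with a nearly sharp power of $\sigma$. We obtain both conclusions, under the same tail condition, from one second moment calculation. Moving each smoothed observation along a straight line to a common Gaussian turns the smooth empirical process into a bounded linear image of a sum of i.i.d.\ vectors in an $L^2$ space, and the central limit theorem in that space completes the proof. No covering numbers, chaining, or higher order derivatives are involved. The argument gives explicit constants and, for $d\ge3$, the sharp order $\sigma^{1-d/2}n^{-1/2}$ without a logarithmic factor.

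\smallskip
\noindent\textbf{Keywords.} Donsker class, Hilbert space, limit theorems, optimal transport, smooth Wasserstein distance.
\end{abstract}

\maketitle

\section{Introduction}

Wasserstein distances are widely used in statistics and machine learning, but they are hard to estimate in high dimensions. For $d\ge3$, the empirical measure $P_n$ of $n$ independent samples from $P$ typically lies at 1-Wasserstein distance of order $n^{-1/d}$ from $P$ \cite{Dudley69,FG15}. Convolving both measures with a Gaussian of standard deviation $\sigma$ restores the rate $n^{-1/2}$ \cite{GGNP20}, and the resulting smooth Wasserstein distance (SWD) $\gwass$ is still a metric with the same topology \cite{GG20}.

Inference with the SWD rests on Theorem~1 of Sadhu, Goldfeld, and Kato \cite{SGK21}, which refines a result of \cite{GGK20}. It states that $\sqrt n\,\gwass(P_n,P)$ converges in distribution to the supremum of a tight Gaussian process, and that its mean is $O(\sigma^{1-\alpha})$ for every $\alpha>d/2$. The proof in \cite{SGK21} bounds all derivatives of a smoothed Lipschitz function through Hermite polynomials and interpolates to fractional H\"older norms. It then invokes the metric entropy of H\"older balls, the uniform entropy central limit theorem (CLT), a maximal inequality, and van der Vaart's theorem on assembling Donsker classes over a partition \cite{vdV96}. This paper shows that all of these steps can be dispensed with.

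\subsection{Contributions}

We reprove the theorem (Theorem~\ref{thm:main}) by following the path
\[
Y_t=(1-t)x+(\sigma+t)Z,\qquad 0\le t\le1,\qquad Z\sim\cN(0,\mathrm I_d).
\]
It starts at the smoothed observation $x+\sigma Z$ and ends at a variable that does not depend on $x$. For Lipschitz $f$, the fundamental theorem of calculus therefore expresses $\E[f(x+\sigma Z)]$, up to a constant, as the inner product of $\nabla f$ with a vector field determined by $x$. We write down a weighted $L^2$ space in which the gradients form a bounded set and the vector field has a finite second moment under $P$. The limit distribution is then the Hilbert space CLT, and the expectation bound is the formula for the variance of an i.i.d.\ sum.

The only outside facts used are Kantorovich--Rubinstein (KR) duality, Rademacher's theorem, and the Hilbert space CLT, whose few lines of proof we include. The argument also gives slightly more than \cite{SGK21}: the cells of the partition need not be convex, the constant is explicit, and for $d\ge3$ the factor $\log n$ in \cite[Corollary~1]{SGK21} disappears (Corollary~\ref{cor:sharp}).

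\subsection{Related Works}

Metric entropy is also the route to the Donsker property in later work on smooth $p$-Wasserstein distances \cite{GKNR22,YZ26}. A second line of work bounds $\gwass$ by a weighted $L^1$ distance between the smoothed densities and then applies the Cauchy--Schwarz or H\"older inequality \cite{GGNP20,ZCR21,CMP25}; this idea goes back to \cite{HK94}. The closest result to ours is due to Zhang, Cheng, and Reeves \cite{ZCR21}. They dominate $\gwass$ by a Hilbert space norm, and deduce the rate $n^{-1/2}$ when $P$ has more than $d+2$ moments. We borrow from these papers the use of Cauchy--Schwarz against an auxiliary density. However, the weighted $L^1$ bound exploits only the linear growth of Lipschitz functions. The resulting constant in \cite{ZCR21} has order $\sigma^{-d/2}$, which corresponds to $\alpha=d/2+1$ and falls short of the bound in \cite{SGK21}. Working with gradients along the path recovers the missing factor of $\sigma$.

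The other ingredients also have precedents. Deducing the Donsker property from the Hilbert space CLT is classical for Sobolev balls \cite{Marcus85}. CLTs for smoothed densities in function spaces were used for total variation and $\chi^2$ divergence in \cite{GK20}, and recently for adapted Wasserstein distances of order $p>1$ in \cite{Wang26}. Bounding transport costs by vector fields goes back to Beckmann \cite{Beckmann52}, and is combined with heat or Mehler kernel smoothing in work on optimal matching \cite{AST19,Ledoux19}. Straight Gaussian paths such as $Y_t$, with their velocity fields, are familiar from flow matching \cite{Lipman23}. What we add is the observation that this one path, paired with the weight \eqref{eq:weight}, yields the whole theorem, including its tail condition and its dependence on $\sigma$. We are not aware of an earlier proof along these lines.

\section{Background and Preliminaries}

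\subsection{Notation}
The Euclidean norm is $\|\cdot\|$, and $a\vee b=\max\{a,b\}$. A subscript on $\lesssim$ lists the parameters on which the implied constant may depend. We write $\varphi_s(y)=(2\pi s^2)^{-d/2}e^{-\|y\|^2/(2s^2)}$ for the density of $\cN_s:=\cN(0,s^2\mathrm I_d)$, and set $f_s:=f*\varphi_s$. Thus $f_s(x)=\E[f(x+sZ)]$, where $Z\sim\cN_1$ throughout. The variables $X,X_1,X_2,\dots$ are i.i.d.\ with law $P$, and $P_n:=n^{-1}\sum_{i=1}^n\delta_{X_i}$.

Let $\Lip$ be the class of 1-Lipschitz functions on $\R^d$ that vanish at the origin, and $\ell^\infty(\Lip)$ the space of bounded real functions on this class, with supremum norm $\|\cdot\|_{\Lip}$. By Rademacher's theorem \cite[Section~3.1]{EG92}, each $f\in\Lip$ is differentiable outside a Lebesgue null set. We put $\nabla f=0$ on that set, so that $\|\nabla f\|\le1$ everywhere.

\subsection{Smooth 1-Wasserstein Distance}
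For probability measures $P,Q$ with finite first moments, $\wass(P,Q)$ is the infimum of $\E\|U-V\|$ over all couplings of $U\sim P$ and $V\sim Q$. KR duality \cite[Remark~6.5]{Villani09} states that $\wass(P,Q)=\sup_{f\in\Lip}|\int f\dd(P-Q)|$. The SWD is defined by $\gwass(P,Q):=\wass(P*\cN_\sigma,Q*\cN_\sigma)$, and hence
\begin{equation}\label{eq:KR}
\sqrt n\,\gwass(P_n,P)=\|\GG_n^\sigma\|_{\Lip},\qquad\text{where}\quad \GG_n^\sigma(f):=\frac1{\sqrt n}\sum_{i=1}^n\big(f_\sigma(X_i)-\E[f_\sigma(X)]\big).
\end{equation}

\section{Limit Distribution Theory for Smooth Wasserstein Distance}

For $P$ with a finite second moment, denote by $G_P^\sigma$ the centered Gaussian process indexed by $\Lip$ whose covariance at $(f,g)$ is $\Cov\big(f_\sigma(X),g_\sigma(X)\big)$. The following contains Theorem~1 of \cite{SGK21}; see Remark~\ref{rem:range} on the range of the parameters.

\begin{theorem}[Limit distribution and expectation bound]\label{thm:main}
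Let $\{I_j\}$ be a countable measurable partition of $\R^d$ with $K:=\sup_j\diam(I_j)<\infty$, and set $M_j:=1\vee\sup_{x\in I_j}\|x\|$. Suppose that
\begin{equation}\label{eq:cond}
S:=\sum_jM_jP(I_j)^{1/2}<\infty.
\end{equation}
Then the following hold for every $\sigma>0$.
\begin{enumerate}[(i)]
\item The process $G_P^\sigma$ has a tight version in $\ell^\infty(\Lip)$, and $\GG_n^\sigma\dto G_P^\sigma$ in that space. In particular, $\sqrt n\,\gwass(P_n,P)\dto\|G_P^\sigma\|_{\Lip}$.
\item For every $n\ge1$,
\begin{equation}\label{eq:explicit}
\Big(\E\big[\gwass(P_n,P)^2\big]\Big)^{1/2}\le\frac{2\sqrt d\,\Lambda S}{\sqrt n},\qquad\text{where}\quad\Lambda:=\int_\sigma^{\sigma+1}\Big(1+\frac Ks\Big)^{d/2}\dd s.
\end{equation}
Consequently, for every $\alpha>d/2$,
\begin{equation}\label{eq:alpha}
\E\big[\gwass(P_n,P)\big]\lesssim_{\alpha,d,K}\frac{1\vee\sigma^{1-\alpha}}{\sqrt n}\sum_jM_jP(I_j)^{1/2}.
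\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proof}. Each factor in \eqref{eq:explicit} can be read off the path $Y_t$. The number $M_j$ controls the speed of a path that starts in $I_j$, while $(1+K/s)^d$ counts, roughly, the Gaussians of width $s$ that fit in one cell. Evaluating $\Lambda$ gives the next corollary, which is proved in Appendix~\ref{app:cor}.

\begin{corollary}[Sharp dependence on $\sigma$]\label{cor:sharp}
Let $d\ge3$ and assume \eqref{eq:cond}. For $0<\sigma\le1$,
\[
\E\big[\gwass(P_n,P)\big]\lesssim_{d,K}S\,\sigma^{1-d/2}n^{-1/2}.
\]
The order $\sigma^{1-d/2}$ cannot be improved in a bound that holds for all $n$.
\end{corollary}

\begin{remark}[Range of $\alpha$ and $\sigma$]\label{rem:range}
In \cite{SGK21}, the bound \eqref{eq:alpha} is displayed with $\sigma^{1-\alpha}$ in place of $1\vee\sigma^{1-\alpha}$. Its proof uses a H\"older estimate stated for $\alpha\ge1$ and $0<\sigma\le1$, and in that range the two expressions coincide. Some such restriction is necessary. Linear test functions give $\gwass(P_n,P)\ge\|n^{-1}\sum_iX_i-\E X\|$ for all $\sigma$, so unless $P$ is a point mass, no valid bound can tend to zero as $\sigma$ varies. But $\sigma^{1-\alpha}$ does so, as $\sigma\to\infty$ if $\alpha>1$ and as $\sigma\to0$ if $\alpha<1$.
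\end{remark}

\begin{remark}[Moments]
Condition \eqref{eq:cond} implies $\E\|X\|^2\le S^2<\infty$. In the other direction, it holds for the partition into unit cubes whenever $\E\|X\|^q<\infty$ for some $q>d+2$, because $S^2\le\big(\sum_jM_j^{2-q}\big)\big(\sum_jM_j^qP(I_j)\big)$.
\end{remark}

\section{Proof of the Main Result}\label{sec:proof}

We use two elementary lemmas. The first says that one wide Gaussian dominates all nearby translates of a narrow one.

\begin{lemma}[Gaussian comparison]\label{lem:gauss}
If $s>0$ and $\|u\|\le K$, then
\[
\varphi_s(y-u)\le\sqrt e\,(1+K/s)^d\,\varphi_{s+K}(y),\qquad y\in\R^d.
\]
\end{lemma}

\begin{proof}
Write $y=u+sz$. Then $\|y\|\le(s+K)(1\vee\|z\|)$, so $\|y\|^2/(s+K)^2\le1+\|z\|^2$. This bounds by $\sqrt e$ the exponential in
\[
\frac{\varphi_s(y-u)}{\varphi_{s+K}(y)}=\Big(1+\frac Ks\Big)^d\exp\Big(\frac{\|y\|^2}{2(s+K)^2}-\frac{\|z\|^2}2\Big).\qedhere
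\]
\end{proof}

The second is a textbook result \cite[Section~1.8]{vdVW96}. Its proof is recalled in Appendix~\ref{app:clt}.

\begin{lemma}[Hilbert space CLT]\label{lem:clt}
Let $U,U_1,U_2,\dots$ be i.i.d.\ in a separable Hilbert space $H$ with $\E\|U\|_H^2<\infty$, and let $\xi_n:=n^{-1/2}\sum_{i=1}^n(U_i-\E U)$. Then $\E\|\xi_n\|_H^2\le\E\|U\|_H^2$, and $\xi_n$ converges in distribution to a centered Gaussian element $\xi$ of $H$ with the same covariance as $U$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Discard the cells with $P(I_j)=0$. For each remaining cell, fix a point $x_j\in I_j$ and put $a_j:=M_jP(I_j)^{1/2}>0$. For $t\in[0,1]$, put $s_t:=\sigma+t$ and $\rho_t:=(1+K/s_t)^{d/2}$. Thus $\sum_ja_j=S$ and $\int_0^1\rho_t\dd t=\Lambda$. Double integrals are over $(t,y)\in[0,1]\times\R^d$.

\medskip
\noindent\underline{Step 1} (Integration along a path).
Fix $x\in\R^d$ and let $Y_t:=(1-t)x+s_tZ$. Define
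\[
p_x(t,y):=\varphi_{s_t}\big(y-(1-t)x\big),\qquad v_x(t,y):=x-\frac{y-(1-t)x}{s_t}.
\]
Then $p_x(t,\cdot)$ is the density of $Y_t$, and $v_x(t,Y_t)=x-Z=-\frac{\mathrm d}{\mathrm dt}Y_t$.

Let $f\in\Lip$. The map $t\mapsto f(Y_t)$ is Lipschitz. Since each $Y_t$ has a density, Fubini's theorem shows that, almost surely, $f$ is differentiable at $Y_t$ for almost every $t$. Hence $f(Y_0)-f(Y_1)=\int_0^1\nabla f(Y_t)\cdot(x-Z)\dd t$ almost surely. The integrand is bounded by $\|x-Z\|$, so we may take expectations to get
\begin{equation}\label{eq:path}
f_\sigma(x)-f_{\sigma+1}(0)=\iint\nabla f(y)\cdot v_x(t,y)\,p_x(t,y)\dd y\dd t.
\end{equation}

\medskip
\noindent\underline{Step 2} (Second moment).
Define the positive weight
\begin{equation}\label{eq:weight}
w(t,y):=\rho_t\sum_ja_j\,\varphi_{s_t+K}\big(y-(1-t)x_j\big),\qquad\text{so that}\quad\iint w=\Lambda S.
\end{equation}
Let $H$ be the separable Hilbert space of $\R^d$-valued functions on $[0,1]\times\R^d$ with norm $\|h\|_H^2=\iint\|h\|^2w$, and set $\Phi_x:=v_xp_x/w$.

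For $x\in I_j$, Lemma~\ref{lem:gauss} with $u=(1-t)(x-x_j)$ gives
\[
p_x(t,y)\le\sqrt e\,\rho_t^2\,\varphi_{s_t+K}\big(y-(1-t)x_j\big)\le\frac{\sqrt e\,\rho_t}{a_j}\,w(t,y).
\]
Moreover, $\int\|v_x\|^2p_x\dd y=\E\|x-Z\|^2=\|x\|^2+d\le2dM_j^2$ for each $t$. Since $2\sqrt e\le4$,
\[
\|\Phi_x\|_H^2=\iint\|v_x\|^2p_x\cdot\frac{p_x}w\le\frac{4d\Lambda M_j^2}{a_j},\qquad x\in I_j.
\]
The function $\Phi_x(t,y)$ is jointly measurable and $H$ is separable, so $\Phi_X$ is a random element of $H$. Multiplying the last bound by $P(I_j)=a_j^2/M_j^2$ and summing over $j$ yields
\begin{equation}\label{eq:moment}
\E\|\Phi_X\|_H^2\le4d\Lambda S.
\end{equation}

\medskip
\noindent\underline{Step 3} (Conclusion).
Regard $\nabla f$ as an element of $H$ that does not depend on $t$. By \eqref{eq:weight}, $\|\nabla f\|_H^2\le\Lambda S$ for all $f\in\Lip$. Therefore
\[
(Th)(f):=\langle\nabla f,h\rangle_H
\]
defines a linear map $T:H\to\ell^\infty(\Lip)$ of norm at most $(\Lambda S)^{1/2}$. Identity \eqref{eq:path} reads $(T\Phi_x)(f)=f_\sigma(x)-f_{\sigma+1}(0)$. The last term cancels on centering, so
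\[
\GG_n^\sigma=T\xi_n,\qquad\text{where}\quad\xi_n:=\frac1{\sqrt n}\sum_{i=1}^n\big(\Phi_{X_i}-\E\Phi_X\big).
\]
By \eqref{eq:moment} and Lemma~\ref{lem:clt}, $\xi_n\dto\xi$ in $H$, and hence $\GG_n^\sigma\dto T\xi$. The limit is tight, being a continuous image of a random element of a complete separable space. It is a centered Gaussian process with the covariance of $T\Phi_X$, that is, a version of $G_P^\sigma$. With \eqref{eq:KR} and continuity of the norm, this proves (i). Likewise,
\[
n\,\E\big[\gwass(P_n,P)^2\big]=\E\|T\xi_n\|_{\Lip}^2\le\Lambda S\cdot\E\|\Phi_X\|_H^2\le4d\Lambda^2S^2,
\]
which is \eqref{eq:explicit}.

Finally, $\Lambda\le(1+K)^{d/2}$ if $\sigma\ge1$, while for $\sigma\le1$,
\begin{equation}\label{eq:Lambda}
\Lambda\le(2+K)^{d/2}\int_\sigma^2s^{-d/2}\dd s\lesssim_{d,K}
\begin{cases}1,&d=1,\\ \log(2/\sigma),&d=2,\\ \sigma^{1-d/2},&d\ge3.\end{cases}
\end{equation}
In every case $\Lambda\lesssim_{\alpha,d,K}1\vee\sigma^{1-\alpha}$ for $\alpha>d/2$, and \eqref{eq:alpha} follows.
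\end{proof}

\section{Concluding Remarks and Future Directions}

The smooth empirical process is a bounded linear image of an i.i.d.\ sum in a Hilbert space, and this accounts for both its limit and its size. Theorem~\ref{thm:main}(i) establishes the full Donsker property of $\{f_\sigma:f\in\Lip\}$, which is the input to the bootstrap and two-sample limit theorems of \cite{SGK21}. We have not revisited the Berry--Esseen type bounds or the intrinsic dimension results of that paper, which use entropy estimates directly. Nor do we claim that \eqref{eq:cond} is necessary. It would be interesting to see how far it can be weakened by letting the width of the path grow with $\|x\|$.

\appendix

\section{Supplementary Proofs}

\subsection{Proof of Lemma \ref{lem:clt}}\label{app:clt}
Centering does not increase $\E\|U\|_H^2$, so assume that $\E U=0$. The covariance operator of $U$ is positive with finite trace $\E\|U\|_H^2$. Let $(e_k)$ be an orthonormal basis of its eigenvectors, with eigenvalues $\lambda_k$, and let $\pi_m$ be the projection onto the span of $e_1,\dots,e_m$. Put $\xi:=\sum_k\lambda_k^{1/2}g_ke_k$, where the $g_k$ are i.i.d.\ standard normal. The variables $\xi_n$, $\xi$, and $U$ have the same covariance, so for all $n\ge1$ and $m\ge0$,
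\[
\E\|\xi_n-\pi_m\xi_n\|_H^2=\E\|\xi-\pi_m\xi\|_H^2=\sum_{k>m}\lambda_k.
\]
The case $m=0$ is the moment bound. The finite-dimensional CLT gives $\pi_m\xi_n\dto\pi_m\xi$ for each $m$. Thus, for any bounded 1-Lipschitz $\psi:H\to\R$,
\[
\limsup_{n\to\infty}\big|\E[\psi(\xi_n)]-\E[\psi(\xi)]\big|\le2\Big(\sum_{k>m}\lambda_k\Big)^{1/2},
\]
and the right side tends to zero as $m\to\infty$.\qed

\subsection{Proof of Corollary \ref{cor:sharp}}\label{app:cor}
The upper bound follows from \eqref{eq:explicit} and \eqref{eq:Lambda}. For sharpness we use the standard volume argument (cf.\ \cite{Dudley69}). Let $P$ be uniform on $[0,1]^d$ and $r:=n^{-1/d}/4$. The balls of radius $r$ around the samples have total volume at most $n(2r)^d\le1/2$, so $\wass(P_n,P)\ge r/2$. Since $\wass(Q,Q*\cN_\sigma)\le\sigma\sqrt d$ for any $Q$, the triangle inequality gives $\gwass(P_n,P)\ge r/2-2\sigma\sqrt d$. At $\sigma=r/(8\sqrt d)$ this equals $r/4$, which is $\sigma^{1-d/2}n^{-1/2}$ times a positive constant depending only on $d$.\qed

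\begin{thebibliography}{99}

\bibitem{AST19} L. Ambrosio, F. Stra, and D. Trevisan. A PDE approach to a 2-dimensional matching problem. \emph{Probab. Theory Related Fields}, 173:433--477, 2019.

\bibitem{Beckmann52} M. Beckmann. A continuous model of transportation. \emph{Econometrica}, 20:643--660, 1952.

\bibitem{CMP25} A. Cosso, M. Martini, and L. Perelli. Mean convergence rates for Gaussian-smoothed Wasserstein distances and classical Wasserstein distances. arXiv:2504.17477, 2025.

\bibitem{Dudley69} R. M. Dudley. The speed of mean Glivenko--Cantelli convergence. \emph{Ann. Math. Statist.}, 40:40--50, 1969.

\bibitem{EG92} L. C. Evans and R. F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

\bibitem{FG15} N. Fournier and A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields}, 162:707--738, 2015.

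\bibitem{GG20} Z. Goldfeld and K. Greenewald. Gaussian-smoothed optimal transport: metric structure and statistical efficiency. In \emph{AISTATS}, 2020.

\bibitem{GGK20} Z. Goldfeld, K. Greenewald, and K. Kato. Asymptotic guarantees for generative modeling based on the smooth Wasserstein distance. In \emph{NeurIPS}, 2020.

\bibitem{GGNP20} Z. Goldfeld, K. Greenewald, J. Niles-Weed, and Y. Polyanskiy. Convergence of smoothed empirical measures with applications to entropy estimation. \emph{IEEE Trans. Inform. Theory}, 66:4368--4391, 2020.

\bibitem{GK20} Z. Goldfeld and K. Kato. Limit distributions for smooth total variation and $\chi^2$-divergence in high dimensions. In \emph{ISIT}, 2020.

\bibitem{GKNR22} Z. Goldfeld, K. Kato, S. Nietert, and G. Rioux. Limit distribution theory for smooth $p$-Wasserstein distances. arXiv:2203.00159, 2022.

\bibitem{HK94} J. Horowitz and R. L. Karandikar. Mean rates of convergence of empirical measures in the Wasserstein metric. \emph{J. Comput. Appl. Math.}, 55:261--273, 1994.

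\bibitem{Ledoux19} M. Ledoux. On optimal matching of Gaussian samples. \emph{J. Math. Sci.}, 238:495--522, 2019.

\bibitem{Lipman23} Y. Lipman, R. T. Q. Chen, H. Ben-Hamu, M. Nickel, and M. Le. Flow matching for generative modeling. In \emph{ICLR}, 2023.

\bibitem{Marcus85} D. J. Marcus. Relationships between Donsker classes and Sobolev spaces. \emph{Z. Wahrsch. Verw. Gebiete}, 69:323--330, 1985.

\bibitem{SGK21} R. Sadhu, Z. Goldfeld, and K. Kato. Limit distribution theory for the smooth 1-Wasserstein distance with applications. arXiv:2107.13494, 2021.

\bibitem{vdV96} A. W. van der Vaart. New Donsker classes. \emph{Ann. Probab.}, 24:2128--2140, 1996.

\bibitem{vdVW96} A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\bibitem{Villani09} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem{Wang26} X. Wang. Limit distributions and bootstrap for smooth adapted Wasserstein distances. arXiv:2611.28468, 2026.

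\bibitem{YZ26} J. Yang and Y. Zhang. Two-sample inference for Gaussian-smoothed Wasserstein costs with finite moments. arXiv:2605.09084, 2026.

\bibitem{ZCR21} Y. Zhang, X. Cheng, and G. Reeves. Convergence of Gaussian-smoothed optimal transport distance with sub-gamma distributions and dependent samples. In \emph{AISTATS}, 2021. arXiv:2103.00394.

\end{thebibliography}

\end{document}
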